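\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-2}
\begin{document}
\title{Anomalous scaling of the gaps at the surface of a multiband superconductor.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The surface of a multiband superconductor mixes bands which have different gaps.
We solve the selfconsistent Bogoliubov-de Gennes equations of a lattice model of
this situation at weak coupling, for any number of bands and any strength of the
interband scattering. For attractive interactions we prove that the gaps vary as
$[\ln(\xi/n)]^{-a}$ with the distance $n$ to the surface, where $\xi$ is the
coherence length and $a$ is given explicitly by the reflection matrix. The ratio
of surface to bulk gaps scales as $\lambda^a$, so that it generically vanishes or
diverges as the coupling $\lambda$ goes to zero. The spectrum keeps a gap of order
$T_c$. For two bands the profile is found in closed form.
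\end{abstract}
\maketitle

\section{Introduction}
The discovery of superconductivity in MgB$_2$\cite{N01} revived the study of
materials in which each sheet of the Fermi surface has its own gap\cite{SMW59}.
Much of what is known about these gaps comes from probes which reach only the
outermost layers. Scattering between bands with different gaps breaks
pairs\cite{GM97}, and a surface is a source of such scattering. It is therefore
important to know how far the order parameter near a surface departs from its
bulk value.

Bascones and Guinea\cite{BG01} studied this question numerically, in a model of
two chains joined at their outermost site. They found that the scattering
modifies the local density of states, that the spectrum retains a minimum gap,
and that the order parameters are barely affected. They related the last finding
to the weak coupling limit, where the coherence length far exceeds the size of
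the scattering region.

Later work obtained the bound states which appear for gaps of opposite sign, with
the gaps held at their bulk values\cite{G09}. Selfconsistent profiles have been
computed numerically. They show Friedel oscillations\cite{TM03} and an
enhancement of superconductivity at the boundary, for one\cite{SB20} and
two\cite{BSB21} bands. In the work closest to ours, Bobkov and
Bobkova\cite{BB10,BB11} found numerically that interband reflection suppresses an
$s_\pm$ order parameter, and can reverse the sign of the smaller gap. The
suppression of an anisotropic order parameter by a wall has a longer
history\cite{AGR74,BPRS95}. The rigorous results on boundaries which we know of
concern the linearized gap equation and the critical temperature of a single
band\cite{HRS22,RS23}.

Here we give an analytic solution of the nonlinear problem at weak coupling, with
error bounds which hold down to zero temperature. The gaps near the surface do
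not approach the bulk gaps in this limit. Their ratio is a power of the coupling
constant, with an exponent fixed by the interband reflection. We have not found
this law in the literature. It reverses the conclusion of\cite{BG01} on the order
parameter, within the same model, while the minimum gap reported there is proved
to exist. Section II defines the model, section III gives the results, and
section IV discusses their scope. The proofs are in the Appendix.

\section{The model}
\subsection{The hamiltonian.}
Each band is represented by a semiinfinite chain. Sites are labelled $x=(i,n)$,
where $i$ runs over a finite number of bands and $n\ge1$. The normal state
hamiltonian is
\begin{equation}
(h\varphi)_i(n)=-t_i[\varphi_i(n+1)+\varphi_i(n-1)]-\mu_i\varphi_i(n)
+\delta_{n1}\sum_jV_{ij}\varphi_j(1),\qquad \varphi_i(0)=0,
\end{equation}
with $t_i>0$, $|\mu_i|<2t_i$, and $V$ real and symmetric. The unit of energy is
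$t_1$. The Fermi momenta, velocities and densities of states are given by
$2t_i\cos k_i=-\mu_i$, $v_i=2t_i\sin k_i>0$ and $N_i=1/\pi v_i$. The same letters
without an index denote diagonal matrices.

For a real order parameter $\Delta_i(n)$, let $H=h\tau_3+\Delta\tau_1$ and
${\cal G}=(i\omega-H)^{-1}$, where the $\tau$'s are Pauli matrices in Nambu
space. The gap equation is
\begin{equation}
\Delta_i(n)=\sum_jU_{ij}F_j(n),\qquad
F(x)=-T\sum_\omega{\cal G}_{12}(x,x)=\frac12\Big[\tanh\frac{H}{2T}\Big]_{12}(x,x).
\label{gap}
\end{equation}
The sum is over fermionic Matsubara frequencies, and becomes an integral at
$T=0$. Hartree shifts are omitted. The model of\cite{BG01} is the case of two
half filled bands.

We take $U$ symmetric and irreducible. We also assume that it is not frustrated,
that is, its entries can be made nonnegative by changing the signs of some of the
$\Delta_i$. If $U_{ij}\ge0$ from the start, we call the interaction attractive.
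$U$ need not be positive definite. We write
\begin{equation}
UN=\lambda K,\qquad Ku=u,\qquad \sum_iN_iu_i^2=1,
\end{equation}
where $\lambda$ is the largest eigenvalue of $UN$. By the Perron-Frobenius
theorem this eigenvalue is simple, no $u_i$ vanishes, and
$\sum_j|K_{ij}||u_j|=|u_i|$. In the attractive case $u_i>0$.

The weak coupling limit is $\lambda\to0$ with $K$ and $h$ fixed. We consider
$0\le T\le\theta T_c$, where $T_c$ is the bulk critical temperature and
$\theta<1$ is fixed. The positive constants $c,C$, and those implied by
$O(\cdot)$, do not depend on $\lambda$, $T$, the site or the solution.
$X\asymp X'$ means $cX'\le X\le CX'$. The coherence length is taken to be
$\xi=e^{1/\lambda}$. Then $T_c\asymp1/\xi$, and the bulk gaps are of order $T_c$,
in the ratios $u_i$.

\subsection{Pair breaking effects.}
The surface enters through its reflection matrix at the Fermi level,
\begin{equation}
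r=-1+i\,v^{1/2}t^{-1}V\,(1+e^{ik}t^{-1}V)^{-1}\,t^{-1}v^{1/2},
\label{refl}
\end{equation}
which is unitary and symmetric. We define
\begin{equation}
M_{ij}=\tfrac12\big(\delta_{ij}+|r_{ij}|^2\big),\qquad
\Phi_{ij}(n)=\delta_{ij}\,{\rm Re}\big(r_{ii}e^{2ik_in}\big),
\end{equation}
so that $[M+\Phi(n)]_{ij}=\frac12|\delta_{ij}+r_{ij}e^{2ik_in}|^2$. The matrix
$\Phi$ describes the Friedel oscillations. The exponent which governs the gaps is
\begin{equation}
a=1-u^TNMu=\frac14\sum_{ij}|r_{ij}|^2\,(u_i-u_j)(N_iu_i-N_ju_j).
\label{exponent}
\end{equation}
For attractive interactions $a<1/2$.

Its origin is the following. Let $\ell=\ln(\xi/n)$ and
$s=\lambda\ell=1-\lambda\ln n$. At a distance $n$ from the surface, the
frequencies above $v/n$ see only the local gap, and contribute $N\Delta\ln n$ to
$F$. The frequencies between $T_c$ and $v/n$ see the surface, and contribute
$N(M+\Phi)\int_0^\ell\Delta\,d\ell'$. Both logarithms can be of order
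$1/\lambda$, so that neither is a small correction. For the smooth part of the
gap this suggests the equation
\begin{equation}
Y'(s)={\cal L}(s)Y(s),\qquad {\cal L}(s)=[1-(1-s)K]^{-1}KM,
\label{flow}
\end{equation}
where $Y$ is proportional to $\int_0^\ell\Delta\,d\ell'$. The matrix ${\cal L}$
has a simple pole at $s=0$. For $a<1$, we denote by $Y$ the unique solution on
$0<s\le1$ with $Y(s)=s^{1-a}[u+O(s)]$. The Appendix turns this argument into a
proof.

\section{Results}
The following three statements hold for all sufficiently small $\lambda$.

{\it (1) Profile.} Let $a<1$, and fix $0<\gamma<\min(1,1-a)$. For every real
solution of eq.~(\ref{gap}) there is a number $A$, with $|A|\le C$, such that
\begin{equation}
\Delta(n)=A\,T_c\,\lambda^a\big[Y'(s)+K\Phi(n)Y(s)\big]
+O\big(T_c\,\ell^{-a-\gamma}\big),\qquad 1\le n\le\xi/e.
\label{profile}
\end{equation}
For $1\ll\ell\ll1/\lambda$ the main term reduces to $(1-a)AT_c\,u\,\ell^{-a}$.

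{\it (2) Scaling.} Let the interaction be attractive, and let every band undergo
some interband reflection, $|r_{ii}|<1$. Then eq.~(\ref{gap}) has a nonzero
solution with $\Delta\ge0$. Every such solution has $A\asymp1$ and satisfies,
with $\ell_+=\max(\ell,0)$,
\begin{equation}
\Delta_i(n)\asymp T_c\,(1+\ell_+)^{-a}\quad\text{for all }i,n.
\qquad\text{In particular,}\qquad
\frac{\Delta_i(1)}{\Delta_i^{\rm bulk}}\asymp\lambda^a .
\label{scaling}
\end{equation}

{\it (3) Minimum gap.} For the solutions in (2), $H$ has no spectrum in
$|E|<cT_c$. The local density of states vanishes in this interval at every site.

Thus scattering confined to one site changes the order parameter at all distances
up to $\xi$. For $a>0$ the gaps at the surface become negligible compared with
those in the bulk, but the gap in the spectrum does not follow them. Setting
$r=0$ formally, which describes an absorbing wall, gives $a=1/2$. This agrees
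with the known boundary exponent of the Dirichlet problem for the logarithmic
Laplacian\cite{CW19,HLS24}.

For two bands, with $R=|r_{12}|^2$, the exponent is
\begin{equation}
a=\frac R2\,\frac{(u_1-u_2)(N_1u_1-N_2u_2)}{N_1u_1^2+N_2u_2^2}.
\label{two}
\end{equation}
Take $u_1>u_2>0$. Both gaps are suppressed if $N_1u_1>N_2u_2$. Both are
{\it enhanced}, by a factor which diverges as $\lambda\to0$, if $N_1u_1<N_2u_2$.
In this second case the surface transfers the large pair amplitude of band 1 to a
band with many more states.

Eq.~(\ref{flow}) can be integrated for two bands. Let $\kappa=\det K$ be the
second eigenvalue of $K$, and $\beta=\kappa/(1-\kappa)$. Then
\begin{equation}
\frac{Y_i'(s)}{1-a}=u_if(s)+\frac R2(u_1+u_2)\int_0^s\frac{\beta f(s')\,ds'}{1+\beta s'},
\qquad f(s)=s^{-a}(1+\beta s)^{a-R}.
\label{closed}
\end{equation}
To check this, differentiate $[1-(1-s)K]Y'=KMY$. With $P=uu^TN$, the result is
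\begin{equation}
Y''=-\frac R2\,(Y_1'-Y_2')\Big[\frac Ps+\frac{\beta(1-P)}{1+\beta s}\Big]\binom{1}{-1}.
\end{equation}
Eq.~(\ref{closed}) satisfies it by virtue of eq.~(\ref{two}), and both sides of
the undifferentiated equation vanish as $s\to0$.

The parameters chosen for MgB$_2$ in\cite{BG01} are $t_2=3t_1$ and
$U_{11}:U_{12}:U_{22}=5:2:0$. They give $u_2/u_1\approx0.38$ and
$a\approx0.26R$. At half filling, with only $V_{12}$ nonzero,
$R=4t_1t_2V_{12}^2/(t_1t_2+V_{12}^2)^2$. The two values used there,
$V_{12}=0.4t_1$ and $V_{12}=t_1$, lead to $a\approx0.05$ and $a\approx0.19$. In
both cases the ratio of surface to bulk gaps tends to zero with $\lambda$. It
does so slowly. Taking $1/\lambda\approx\ln(t_1/T_c)\approx4.5$ as a rough guide,
$\lambda^a\approx0.93$ in the first case, which makes the effect hard to see at a
single value of the coupling.

Statement (1) also covers gaps of opposite sign, $u_1>-u_2>0$. Then $a>0$, and
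for $a<1$ the gaps at the surface are at most $C\lambda^aT_c$. If $\kappa\le0$,
eq.~(\ref{closed}) gives $Y_2'<0$ throughout. If $\kappa>0$, $f$ decreases and
$Y_2'/f$ increases with $s$. Hence $Y'_2$ changes sign in $0<s<1$ exactly when
$Y_2'(1)>0$, that is, when
\begin{equation}
\frac R2\,\big(|u_1|-|u_2|\big)\,\kappa^a\int_0^\kappa y^{-a}(1-y)^{R-1}dy
>|u_2|\,(1-\kappa)^R .
\label{reversal}
\end{equation}
This is a weak coupling criterion for the sign reversal found in\cite{BB10}. It
is met for any $R>0$ if the interband pairing is weak enough, $\kappa\to1$ at
fixed $u$, in line with the trend reported there. It describes the smooth part of
the actual gap provided that $|A|$ stays bounded away from zero. We have proved
such a bound only for attractive interactions.

\section{Conclusions}
A long coherence length does not protect the order parameter from interband
scattering at a surface. The reflected electrons affect the Cooper logarithm over
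all distances between the lattice spacing and $\xi$, and their effect accumulates
into the power $\lambda^a$. Up to one amplitude, the profile in this range is
independent of temperature, and is determined by the pairing matrix and the
normal state reflection matrix. For attractive interactions the spectrum
nevertheless keeps a gap of the order of the bulk one.

The results are asymptotic. They are not expected to be quantitative for MgB$_2$,
where the coupling is not small. The model is one dimensional, like that
of\cite{BG01}, and the proofs do not cover closed Fermi surfaces, with their
grazing trajectories. We have not determined $A$ or the position of the spectral
edge, and we do not claim that the solution is unique. Complex solutions, such as
those of\cite{BB11}, have not been considered.

\section{Appendix}
We write $x=(i,n)$, $y=(j,m)$, $b=1-a$ and $\tilde\omega=\min(|\omega|,1)$. The
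norm of a vector of band components is the largest of their moduli.

\subsection{The normal state kernel.}
For $\omega>0$ let $z_i$ be the root of $t_i(z+1/z)=-\mu_i-i\omega$ with
$|z_i|<1$, and let $v_i(\omega)=-it_i(z_i-1/z_i)$. At small $\omega$,
$z_i=\exp[ik_i-\omega/v_i+O(\omega^2)]$. The Dyson equation in $V$ gives, for
$G_0=(i\omega-h)^{-1}$,
\begin{equation}
G_0(x,y)=\frac{\delta_{ij}z_i^{|n-m|}+r_{ij}(\omega)z_i^nz_j^m}
{i\sqrt{v_i(\omega)v_j(\omega)}},
\label{green}
\end{equation}
where $r(\omega)$ is eq.~(\ref{refl}) with $e^{ik},v$ replaced by $z,v(\omega)$.
The matrix $tz^{-1}+V$ has a definite imaginary part, also at $\omega=0$, so that
$r(\omega)$ is smooth down to $\omega=0$. It follows that
\begin{equation}
|G_0(x,y)|\le C(1+|\omega|)^{-1}e^{-c\tilde\omega|n-m|}.
\label{decay}
\end{equation}

For a cutoff $T\le\Omega\le1$ let $\chi_0=T\sum_{|\omega|>\Omega}|G_0|^2$. This
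is the kernel of the linearized gap equation\cite{dG64}, restricted to high
frequencies. Let $\chi^b_i(n-m)$ be the same sum for the first, bulk, term of
eq.~(\ref{green}). The sum differs from $\int_0^\infty d\omega/\pi$ by
$O(\Omega)$, and $\int_0^\infty e^{-2\omega d/v}d\omega/\pi v^2=N/2d$. We obtain
\begin{align}
&\chi^b_i(d)=\frac{N_i}{2|d|}+O(d^{-2}+\Omega),\qquad
\chi^b_i(d)\le\frac{Ce^{-c\Omega|d|}}{1+|d|},\qquad
\sum_d\chi^b_i(d)=N_i\ln\frac1\Omega+O(1),\label{K1}\\
&|\chi_0(x,y)-\delta_{ij}\chi^b_i(n-m)|\le
\frac{Ce^{-c\Omega\max(n,m)}}{\max(n,m)},\label{K2}\\
&\chi_0(x,y)=\frac{N_i[M+\Phi(n)]_{ij}}{m}+O\Big(\frac n{m^2}+\Omega\Big),
\qquad m\ge3n/2.\label{K3}
\end{align}
In the last line we used that, for $m\ge3n/2$ and $0<\omega\le1$,
\[
|G_0|^2=\frac{e^{-2\omega m/v_j}}{v_iv_j}\,|\delta_{ij}+r_{ij}e^{2ik_in}|^2
+O\big((\omega n+\omega^2m)e^{-c\omega m}\big).
\]
Since $\chi^b_i(d)$ decreases with $|d|$ and $e^{2ik_j}\ne1$, eq.~(\ref{K1}) and
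summation by parts give, for $1/2\le d_0\le C/\Omega$,
\begin{equation}
\sum_{|d|\le d_0}\chi^b_i(d)=N_i\ln d_0+O(1),\qquad
\sum_{|d|\le d_0}\chi^b_i(d)e^{2ik_jd}=O(1).
\label{K4}
\end{equation}

\subsection{The nonlinear kernel.}
As $H$ is real and symmetric and $\tau_2H\tau_2=-H$, the matrix ${\cal G}$ is
symmetric, with ${\cal G}_{22}=-\bar{\cal G}_{11}$ and
${\cal G}_{21}=\bar{\cal G}_{12}$. Nambu's Ward identity\cite{N60},
$[\tau_3,{\cal G}]={\cal G}[\tau_3,H]{\cal G}$, then reads
\begin{equation}
-{\cal G}_{12}(x,x)=\sum_y\Gamma(x,y)\Delta(y),\qquad
\Gamma=|{\cal G}_{11}|^2+|{\cal G}_{12}|^2=-\det{\cal G}(x,y)\ge0 .
\label{ward}
\end{equation}
Thus $\Delta\ge0$ implies that every frequency makes a nonnegative contribution
to $F$.

Given a solution, let $\sigma$ be the smallest number, not below $T_c$, such that
\begin{equation}
|\Delta_i(n)|\le|u_i|\,\sigma w(n),\qquad w(n)=1+(\sigma n)^{-1/4},
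\label{apriori}
\end{equation}
at all sites. Since $|F|\le1/2$, we have $\sigma\le C\lambda$. For
$|\omega|\ge\sigma$, eq.~(\ref{apriori}) gives
$\sum_me^{-c\tilde\omega|n-m|}|\Delta(m)|\le C(\sigma/\tilde\omega)^{3/4}$. We
choose $\Omega=C_0\sigma$, with $C_0$ a large constant. By eq.~(\ref{decay}), the
expansion of ${\cal G}$ in powers of $\Delta$ converges geometrically for
$|\omega|\ge\Omega$. Even orders contribute to ${\cal G}_{11}$ and odd orders to
${\cal G}_{12}$, so that
\begin{equation}
\big|\Gamma-|G_0|^2\big|\le
\frac{C(\sigma/\tilde\omega)^{3/2}}{(1+|\omega|)^2}\,e^{-c\tilde\omega|n-m|}.
\label{born}
\end{equation}
The kernel $\chi=T\sum_{|\omega|>\Omega}\Gamma$ therefore satisfies
$|\chi-\chi_0|\le C\sigma e^{-c\Omega|n-m|}$.

The remaining frequencies contribute $\phi(H)_{12}(x,x)$ to $F$, where
$\phi(E)=T\sum_{|\omega|\le\Omega}E/(E^2+\omega^2)$. Using
$T\sum_\omega|E|/(E^2+\omega^2)\le1/2$ and $T\sum_{|\omega|\le\Omega}1\le C\Omega$,
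\[
\phi(E)=\frac{C'E}{E^2+\Omega^2}+\phi_1(E),\qquad 0\le C'\le C\Omega,\qquad
|\phi_1(E)|\le\frac{\Omega^2}{2(E^2+\Omega^2)}.
\]
The two terms are controlled by the real and imaginary parts of
$(i\Omega-E)^{-1}$. Their contribution is at most
$C\Omega\|{\cal G}(x,x;i\Omega)\|\le C\sigma$. Altogether,
\begin{equation}
F=\chi_0\Delta+O(\sigma)\quad\text{at every site},\qquad\text{and}\qquad
F\ge\chi\Delta\quad\text{if }\Delta\ge0.
\label{linear}
\end{equation}

We now show that $\sigma\asymp T_c$. The weight $w$ is decreasing, and obeys
\[
\sum_{m<n}\frac{w(m)-w(n)}{n-m}\le Cw(n),\qquad
\sum_m\frac{w(m)e^{-c\Omega m}}{\max(n,m)}\le Cw(n).
\]
Eqs.~(\ref{K1}), (\ref{K2}) and (\ref{linear}) give
$|F_j(n)|\le N_j|u_j|\sigma w(n)[\ln(1/\sigma)+C]$. By the gap equation,
eq.~(\ref{apriori}) then holds with an extra factor $\lambda[\ln(1/\sigma)+C]$ on
its right side. If $\sigma>T_c$, this factor cannot be less than one, because
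$\sigma$ is minimal. Hence $\sigma\le C/\xi$. In particular,
$|\Delta(n)|\le CT_c$ wherever $\ell$ is bounded above.

\subsection{Proof of statement (1).}
For $0\le\ell\le1/\lambda$ define
$I(\ell)=\int_0^\ell\Delta(\lfloor\xi e^{-\ell'}\rfloor)\,d\ell'$. For
$n\le\xi/e$ we split the sum in eq.~(\ref{linear}) at $m=n/2$, $3n/2$ and $\xi$,
and use eqs.~(\ref{K1})--(\ref{K3}):
\begin{equation}
F_i(n)=\sum_{|d|\le n/2}\chi^b_i(d)\Delta_i(n+d)+N_i\big[(M+\Phi(n))I(\ell)\big]_i
+O\Big(T_c+\sum_{m\le\xi}\frac{n|\Delta(m)|}{(n+m)^2}\Big).
\label{split}
\end{equation}
The eigenvalues of $K$ other than 1 are real and smaller than 1. With $P=uu^TN$
we can then write
\begin{equation}
{\cal L}(s)=\frac{b(1-Q)}s+B(s),\qquad 1-Q=\frac{PM}b,
\end{equation}
where $B$ is smooth on $[0,1]$, and $1-Q$ is a projector onto $u$. Note that
$\lambda\le1/\ell$, that $\lambda{\cal L}(\lambda\ell)=O(1/\ell)$, and that its
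derivative in $\ell$ is $O(1/\ell^2)$.

{\it Local form of the gap.} Let $\ell_1$ be a large number, to be fixed later
independently of $\lambda$. Until it is fixed, constants do not depend on it. Set
\[
Z=\max_{\ell\ge1}\frac{|I(\ell)|}{T_c\max(\ell,\ell_1)^b},\qquad
q(\ell)=\frac1\ell+\frac{Z\max(\ell,\ell_1)^b}{\ell^2}.
\]
We claim that, for $\ell\ge1$,
\begin{equation}
\Delta(n)=\lambda[{\cal L}(s)+K\Phi(n)]I(\ell)+\delta(n),\qquad
|\delta(n)|\le CT_c\,q(\ell).
\label{local}
\end{equation}
Let $X$ be the maximum of $|\delta_i(n)|/(|u_i|T_cq)$ over the finite set of
sites with $\ell\ge1$. Then $|\Delta|\le CT_cq\,(\ell+X)$. The function $q$
varies slowly: $|d\ln q/d\ell|\le C/\ell$. Hence the remainder in
eq.~(\ref{split}) is also $O(T_cq\,(\ell+X))$.

For $\ell\ge2$, insert eq.~(\ref{local}) in the first sum of eq.~(\ref{split}).
Evaluating ${\cal L}$ and $I$ at $n$ instead of $n+d$ produces an error of the
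same order, because $\sum_{|d|\le n/2}\chi^b(d)|d|/n\le C$. By eq.~(\ref{K4}),
the term with ${\cal L}$ gives $N(1-s){\cal L}I+O(|I|/\ell)$, and the term with
$\Phi$ gives $O(\lambda|I|)$. We multiply by $U$ and use
$K[(1-s){\cal L}+M]={\cal L}$. The main terms cancel, leaving
\[
\delta_i(n)=\sum_jU_{ij}\sum_{|d|\le n/2}\chi^b_j(d)\,\delta_j(n+d)
+O\big(\lambda T_cq\,(\ell+X)\big).
\]
Since $\lambda\ln n=1-\lambda\ell$, this implies
\[
\frac{|\delta_i(n)|}{|u_i|T_cq}\le X(1-\lambda\ell+C\lambda)+C\lambda\ell .
\]
If the maximum $X$ is attained at a site with $\ell\ge\max(2,2C)$, we get
$X(\ell-C)\le C\ell$, and so $X\le2C$. At the other sites $\ell$ is bounded, and
$\Delta$ and $I$ are $O(T_c)$. Thus $X$ is bounded in either case, which proves
eq.~(\ref{local}).

{\it Integration.} We have $dI/d\ell=\Delta(\lfloor\xi e^{-\ell}\rfloor)$.
Neglecting the integer part in the arguments of ${\cal L}$ and $I$ in
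eq.~(\ref{local}) costs $O(T_cq)$. The function
$\Xi(\ell)=\int_0^\ell\Phi(\lfloor\xi e^{-\ell'}\rfloor)\,d\ell'$ is bounded, by
summation by parts. The oscillating term is therefore removed by the substitution
$J=(1-\lambda K\Xi)I/(T_c\ell^b)$. For $\ell\ge\ell_1$,
\begin{equation}
\frac{dJ}{d\ell}=-\frac b\ell QJ+\lambda B(\lambda\ell)J+{\cal E},\qquad
|{\cal E}|\le C\big(\ell^{-1-b}+Z\ell^{-2}\big).
\label{ode}
\end{equation}
We treat this equation in the manner of Levinson\cite{L48}. Its first term has
the bounded propagator $\Pi(\ell,\ell')=1-Q+(\ell'/\ell)^bQ$, so that
\begin{equation}
J(\ell)=\Pi(\ell,\ell_1)J(\ell_1)
+\int_{\ell_1}^\ell\Pi(\ell,\ell')\,(\lambda BJ+{\cal E})\,d\ell'.
\label{duhamel}
\end{equation}
Let $I_1=\max_{\ell\le\ell_1}|I|/T_c$. As $\lambda\ell\le1$, Gronwall's
inequality gives $Z\le C\ell_1^{-b}(1+I_1)+CZ/\ell_1$. For large $\ell_1$ this
means $Z\le C\ell_1^{-b}(1+I_1)$. We define $A$ by
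\begin{equation}
Au=(1-Q)\Big[J(\ell_1)+\int_{\ell_1}^{1/\lambda}{\cal E}\,d\ell\Big],
\qquad\text{where}\quad
\int_{\ell_1}^{1/\lambda}|{\cal E}|\,d\ell\le
C\ell_1^{-b}\Big(1+\frac{I_1}{\ell_1}\Big).
\label{amplitude}
\end{equation}

Now fix $\ell_1$. By eq.~(\ref{apriori}), $I_1$, $Z$ and $A$ are bounded, and
${\cal E}=O(\ell^{-1-\gamma})$. The function $\hat Y=s^{-b}Y(s)$ is the unique
bounded solution of the Volterra equation
$\hat Y=u+\int_0^\ell\Pi\,\lambda B\hat Y\,d\ell'$, which also establishes the
existence and uniqueness of $Y$. Subtracting $A$ times this equation from
eq.~(\ref{duhamel}),
\[
J-A\hat Y=O(\ell^{-\gamma})+\int_{\ell_1}^\ell\Pi\,\lambda B\,(J-A\hat Y)\,d\ell'.
\]
The first term collects $(\ell_1/\ell)^bQJ(\ell_1)$,
$-(1-Q)\int_\ell^{1/\lambda}{\cal E}$,
$Q\int_{\ell_1}^\ell(\ell'/\ell)^b{\cal E}$, and a term $O(\lambda)$ from the
interval $[0,\ell_1]$. Gronwall's inequality gives $J-A\hat Y=O(\ell^{-\gamma})$,
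that is, $I=AT_c\lambda^{-b}Y(s)+O(T_c\ell^{b-\gamma})$. Inserting this in
eq.~(\ref{local}) yields eq.~(\ref{profile}) for $\ell\ge\ell_1$. For
$1\le\ell\le\ell_1$ all its terms are $O(T_c)$, and there is nothing to prove.

\subsection{Lower bounds.}
From now on the interaction is attractive, $|r_{ii}|<1$, and $\Delta\ge0$ is a
nonzero solution. We use comparison arguments of the kind familiar from the
maximum principle for nonlocal operators\cite{CW19,HLS24}.

{\it The kernel.} Take two sites of the same chain, and
$\Omega\le\omega\le\omega_0$, with $\omega_0$ a small constant. For
$|n-m|\le1/\omega$, eq.~(\ref{green}) and $|r_{ii}|<1$ give $|G_0|\ge c$. By
eq.~(\ref{born}), $\Gamma\asymp1$ for these sites if $C_0$ is large.

For $m\le l\le n$ in one chain,
${\cal G}(n,m)={\cal G}(n,l){\cal G}(l,l)^{-1}{\cal G}(l,m)$, because a square
summable solution beyond $l$ is fixed by its value at $l$. Taking determinants,
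$\Gamma(n,m)\Gamma(l,l)=\Gamma(n,l)\Gamma(l,m)$. Iteration gives
$\Gamma\ge ce^{-C\omega|n-m|}$ at all distances. Summing over $\omega$, there is
a constant $\nu$ such that, within each chain,
\begin{equation}
\chi(n,m)\ge\frac{c\,e^{-\nu T_c|n-m|/2}}{1+|n-m|}\ge c'\,T_c\,e^{-\nu T_c|n-m|}.
\label{lower}
\end{equation}

{\it From averages to single sites.} Fix $n_0$, and define
$p(n)=e^{-\nu T_c|n-n_0|}$ and $\bar\Delta_i=T_c\sum_np(n)\Delta_i(n)$. Summing
$\Delta\ge U\chi\Delta$ against $p$, the first bound in eq.~(\ref{lower})
supplies a factor $\ln\xi=1/\lambda$, and gives
$\bar\Delta_i\ge cK_{ij}\bar\Delta_j$. As $K$ is irreducible, all the
$\bar\Delta_i$ are comparable to their sum, $\bar\Delta(n_0)$.

Let $g=p/(1+\ell_+)$. We keep only the distances $|d|\le d_0=\min(n,\xi)/2$, for
which $g(n+d)=g(n)[1+O(|d|/d_0)]$. Eqs.~(\ref{K2}), (\ref{born}) and (\ref{K4})
give, in chain $j$,
\[
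\sum_m\chi(n,m)g(m)\ge\big[N_j(1/\lambda-\ell_+)-C\big]g(n)
\ge N_jg(n)/\lambda-C'p(n).
\]
Let $\alpha\ge0$ be the largest number with $\Delta\ge\alpha ug$ everywhere. We
apply the last inequality to $\alpha ug$, and the second bound in
eq.~(\ref{lower}) to $\Delta-\alpha ug\ge0$. Since
$e^{-\nu T_c|n-m|}\ge p(n)p(m)$,
\[
F_j(n)\ge\alpha N_ju_j\,g(n)/\lambda+\big[c\bar\Delta(n_0)-C\alpha\big]p(n).
\]
If the bracket were positive, the gap equation and $p\ge g$ would allow a larger
$\alpha$. Hence $\alpha\ge c\bar\Delta(n_0)$. In particular $\Delta>0$
everywhere, and
\begin{equation}
\Delta_i(n_0)\ge c\,\bar\Delta(n_0)/[1+\ell_+(n_0)].
\label{harnack}
\end{equation}

{\it The averages are of order $T_c$.} Let $\rho_i(T)$ be $\sum_d\chi_i^b(d)$
with no cutoff, so that $\rho_i=N_i\ln(1/T)+{\rm const}+o(1)$. By the definition
of $T_c$ there is a positive vector $u^c$ with $U\rho(T_c)u^c=u^c$. Let $\chi^*$
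be the bulk kernel with cutoff $\omega_*=\theta'T_c$. For a small constant
$\theta'$,
\begin{equation}
\sum_d\chi_i^*(d)\ge\rho_i(T_c)+c,\qquad \sum_dd^2\chi^*_i(d)\le C\xi^2 .
\label{super}
\end{equation}
Indeed, if $\pi T>\omega_*$ no frequency is removed, and the first bound follows
from $T\le\theta T_c$. Otherwise the first sum is $N_i\ln(1/\omega_*)+O(1)$.

Suppose that $\bar\Delta(n_0)/T_c\to0$ along a sequence of solutions and sites
with $\lambda\to0$. We can choose $n_1$, with $(n_1-n_0)/\xi\to\infty$ slowly
enough, so that the sum of $\Delta$ over $n_0\le m\le2n_1-n_0$ tends to zero. Fix
$\Lambda$, and consider sites with $|n-n_1|,|m-n_1|\le3\Lambda\xi$. The resolvent
identity, iterated twice, and $\|{\cal G}\|\le1/|\omega|$ give
\[
|{\cal G}_{11}(x,y)-G_0(x,y)|\le
|\omega|^{-1}\|\Delta G_0(\cdot,x)\|_2\,\|\Delta G_0(\cdot,y)\|_2 .
\]
By eqs.~(\ref{decay}) and (\ref{apriori}), the right side is at most
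$C(T_c/|\omega|)^{3/2}$ for $|\omega|>\omega_*$. By the choice of $n_1$, it tends
to zero uniformly for $|\omega|/T_c$ in bounded subsets of $(\theta',\infty)$.
Its sum $T\sum_{|\omega|>\omega_*}$ is thus $o(T_c)$. The reflected part of
$|G_0|^2$ contributes $O(1/n_1)=o(T_c)$. Therefore, on these sites and within
chain $i$,
\[
T\sum_\omega\Gamma(n,m)\ge\chi^{**}_i(n-m),\qquad
\chi^{**}_i(d)=\max\big[\chi^*_i(d)-o(T_c),\,0\big],
\]
where the $o(T_c)$ can be taken independent of the sites.

Let $g_1(n)=\cos[\pi(n-n_1)/2\Lambda\xi]$ for $|n-n_1|<\Lambda\xi$, and zero
elsewhere. It lies above this cosine for $|n-n_1|\le3\Lambda\xi$. For $n$ in its
support, eq.~(\ref{super}) gives
\[
\sum_{|d|\le2\Lambda\xi}\chi^{**}_i(d)g_1(n+d)\ge
g_1(n)\sum_{|d|\le2\Lambda\xi}\chi^{**}_i(d)\cos\frac{\pi d}{2\Lambda\xi}\ge
g_1(n)\big[\rho_i(T_c)+c-C\Lambda^{-2}-o(1)\big].
\]
For large $\Lambda$ the last bracket exceeds $\rho_i(T_c)$. Let $\alpha>0$ be the
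largest number with $\Delta\ge\alpha u^cg_1$. The gap equation now gives
$\Delta>\alpha u^cg_1$ at every site of the finite support of $g_1$, which is a
contradiction. So $\bar\Delta(n_0)\ge cT_c$ for all $n_0$, and
eq.~(\ref{harnack}) becomes
\begin{equation}
\Delta_i(n)\ge cT_c/(1+\ell_+).
\label{floor}
\end{equation}

\subsection{Proof of statements (2) and (3).}
{\it The amplitude.} For $\Delta\ge0$, $I$ is nondecreasing, so that
$I_1=|I(\ell_1)|/T_c$. Eq.~(\ref{floor}) gives $I_1\ge c\ln\ell_1$. All the
entries of $u^TNM$ are positive, and eq.~(\ref{amplitude}) yields
\[
A\ge\ell_1^{-b}\big(cI_1-C-CI_1/\ell_1\big).
\]
Choosing $\ell_1$ large enough, we obtain $A\asymp1$.

The matrix ${\cal L}=\sum_{l\ge0}(1-s)^lK^{l+1}M$ has nonnegative entries. Hence
$Y\ge cs^bu$ and, since $Mu\ge u/2$, $Y'\ge cs^{b-1}u$. The bracket in
eq.~(\ref{profile}) equals $(1-s)KY'+K(M+\Phi)Y$. The entries of $M+\Phi$ are
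nonnegative, and the diagonal ones are at least $(1-|r_{ii}|)^2/2$. Each
component of the bracket is therefore $\asymp s^{-a}$. This proves
eq.~(\ref{scaling}) for $\ell$ above a large constant. For smaller $\ell$ it
follows from eqs.~(\ref{apriori}) and (\ref{floor}).

{\it Existence.} The operator $H^2$ is unitarily equivalent to the direct sum of
$(\Delta\mp ih)(\Delta\pm ih)$, and for normalized $\varphi$
\begin{equation}
\|(\Delta\pm ih)\varphi\|\ge\langle\varphi,\Delta\varphi\rangle .
\label{accretive}
\end{equation}
Thus $|H|\ge\inf\Delta$. For $0<\eta\le\min(T_c,1/2)$ consider the map
$\Delta_i\mapsto\sum_jU_{ij}(F_j+\eta)$ on the set
$\eta\sum_jU_{ij}\le\Delta_i(n)\le\sum_jU_{ij}$. This set is convex, and compact
under pointwise convergence. It is mapped into itself, because $0\le F\le1/2$ by
eq.~(\ref{ward}). Pointwise convergence of $\Delta$ implies strong convergence of
$H$, and $H$ has a uniform gap on the set. So the map is continuous, also at
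$T=0$, and it has a fixed point by the Schauder-Tychonoff theorem.

The source $\eta$ is positive and $O(T_c)$, so that eq.~(\ref{linear}) remains
true with $F+\eta$ in place of $F$. The proof of eq.~(\ref{floor}) is unchanged,
and gives $\Delta\ge c\lambda T_c$ uniformly in $\eta$. A subsequence converges
as $\eta\to0$ to a positive solution of eq.~(\ref{gap}).

{\it The minimum gap.} Let $\|\varphi\|=1$ and $\psi=(\Delta+ih)\varphi$, and
suppose that $E=\|\psi\|\le T_c$. The other sign follows by complex conjugation.
By eq.~(\ref{accretive}), $\langle\varphi,\Delta\varphi\rangle\le E$. With $G_0$
taken at $\omega=T_c$, we have $\varphi=iG_0(T_c\varphi+\psi-\Delta\varphi)$. The
Cauchy-Schwarz inequality and eqs.~(\ref{decay}) and (\ref{apriori}) give
\[
|\varphi(x)|\le2T_c\|G_0(x,\cdot)\|_2
+\Big[E\sum_y|G_0(x,y)|^2\Delta(y)\Big]^{1/2}\le CT_c^{1/2}.
\]
For a small constant $\epsilon$, at least half of the weight of $\varphi$ then
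lies at $n>\epsilon\xi$. There $\Delta\ge cT_c$, by eq.~(\ref{floor}). Hence
$E\ge\langle\varphi,\Delta\varphi\rangle\ge cT_c/2$, which proves statement (3).

\end{document}
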